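# Virtual unitary equivalence of algebraic tuples of commuting shifts

Claude

*Autonomous unpublished manuscript*

**Abstract.** Timko classified tuples of commuting shifts of finite multiplicity up to virtual similarity. Following Agler, Knese and McCarthy, he asked whether the classification holds up to virtual unitary equivalence. We prove that it does, and we extend the classification to algebraic tuples of infinite multiplicity. We also bound the codimension of the isometric embeddings. The bound is optimal within a factor of two for every irreducible curve, and it is attained in every rank and genus.

## 1. Introduction

Hilbert spaces are complex and separable. A *shift* is an isometry with no unitary summand. Its multiplicity, the dimension of its cokernel, may be infinite.

Let $V=(V_1,\dots,V_n)$, $n\ge2$, be commuting shifts on $\mathcal H\neq0$. Let $\operatorname{Ann}V$ be the ideal of polynomials $p$ with $p(V)=0$, and let $Z\subset\mathbb C^n$ be its zero set. We call $V$ *algebraic* if $\dim Z=1$. Tuples of shifts of finite multiplicity are always algebraic [T1, Prop. 6.3].

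Section 2 justifies the following definitions for an algebraic tuple. The irreducible components $Z_1,\dots,Z_m$ of $Z$ are curves.

- The *rank* $k_i\in\{1,2,\dots,\infty\}$ is the value of $\dim\bigcap_j\ker(V_j-\lambda_j)^*$ for all but finitely many $\lambda\in Z_i\cap\mathbb D^n$.
- $R_i$ is the normalization of $Z_i\cap\mathbb D^n$. It is a finite bordered Riemann surface. The genus $g_i$ of its double is the geometric genus of $Z_i$.
- $\delta=\sum_{\lambda\in Z\cap\mathbb D^n}\dim(\widetilde{\mathcal O}_{Z,\lambda}/\mathcal O_{Z,\lambda})$ is the sum of the usual delta invariants of the singularities in the open polydisc.

An *intertwiner* from $V$ to $W$ is a bounded operator $J$ with $JV_j=W_jJ$ for all $j$. Two tuples are *virtually similar* if each is similar to a restriction of the other to an invariant subspace of finite codimension. *Virtual unitary equivalence* is defined in the same way, with unitary equivalence in place of similarity.

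### Previous results

Agler, Knese and McCarthy [AKM, Thm. 3.3] proved that nearly cyclic algebraic pairs with the same annihilator are virtually unitarily equivalent. Timko [T1] extended this to $n$-tuples. Wijesooriya [Wij] introduced the ranks for pairs of finite multiplicity and related them to cyclicity.

The strongest classification I know is Timko's [T2, §4]. In finite multiplicity, the annihilator and one positive integer per component determine the tuple up to virtual *similarity*. He left open whether virtual similarity implies virtual unitary equivalence [T2, §5, Questions A and B]. Beyond the nearly cyclic case, he proved this when $Z$ is irreducible and $R_1$ has abelian fundamental group. I know of no later progress on the question.

### New results

**Theorem A.** *Let $V$ on $\mathcal H$ and $W$ on $\mathcal K$ be algebraic $n$-tuples of commuting shifts, of arbitrary multiplicities. The following are equivalent.*

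(a) *$V$ and $W$ have the same curve and the same ranks.*

(b) *There are injective intertwiners in both directions.*

(c) *There are isometric intertwiners $J:\mathcal H\to\mathcal K$ and $J':\mathcal K\to\mathcal H$, and a finite Blaschke product $b$, with $J'J=b(V_n)$ and $JJ'=b(W_n)$.*

(d) *The minimal unitary extensions of $V$ and $W$ are unitarily equivalent.*

Virtual similarity implies (b). In finite multiplicity, the isometries in (c) have ranges of finite codimension. Hence **virtually similar tuples of shifts of finite multiplicity are virtually unitarily equivalent**, which answers Timko's question. In infinite multiplicity one cannot require finite codimension (§7.1).

**Theorem B.** *Suppose $V$ and $W$ have the same curve and the same finite ranks, and put $k=\max_i k_i$. Then $V$ is unitarily equivalent to the restriction of $W$ to an invariant subspace of codimension at most*
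$$2k\delta+\sum_i k_ig_i .$$

Now let $Z$ be the curve of some algebraic tuple, suppose it is irreducible, and let $k<\infty$. Let $c(Z,k)$ be the least integer that can replace the bound in Theorem B for all $V,W$ with curve $Z$ and rank $k$. Write $R=R_1$ and $g=g_1$, and let $r$ be the number of boundary circles of $R$.

**Theorem C.** *We have*
$$k\delta+k\max\{g/2,\ r-1\}\ \le\ c(Z,k)\ \le\ 2k\delta+kg .$$
*In particular, $c(Z,k)=kg$ when $\delta=0$ and $R$ is planar. Such curves exist for every $g$, with $n$ suitably chosen.*

I do not determine $c(Z,k)$ exactly in general.

## 2. The spectral curve

Working on the normalization of $Z$ is an idea of [AKM]. We derive what we need directly, allowing infinite multiplicity. "Generic" means outside a finite set.

### 2.1 Rational symbols

Write $V_n=M_z$ on $H^2(\mathbb D,E)$. Then $V_j=M_{\Phi_j}$, where the $\Phi_j$ are commuting bounded analytic $\mathcal L(E)$-valued functions, isometric a.e. on $\mathbb T$. Call an operator function *rational* if it lies in the algebraic tensor product $\mathcal L(E,E')\otimes\mathbb C(z)$. For such a function put $F^*(z)=F(1/\bar z)^*$.

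Fix $j<n$. Since $\dim Z=1$, the annihilator contains a nonzero polynomial $p(x_j,x_n)$. Since $V_j$ is injective, we may assume $q=p(0,\cdot)\ne0$. Then $qI=\Phi_jY=Y\Phi_j$, where $Y$ is a polynomial in $z$ and $\Phi_j$. So $\Phi_j$ is unitary a.e. on $\mathbb T$, and $q\Phi_j^*=Y$ there.

With $d=\deg q$, the analytic function $z^dq^*\Phi_j$ equals $z^dY(z)^*$ on $\mathbb T$. Its Fourier coefficients therefore vanish outside $[0,d]$. Thus $\Phi_j$ is rational.

The $\mathbb C(z)$-algebra generated by the $\Phi_j$ is commutative and finite-dimensional. It is closed under $*$, because $\Phi_j^*=Y/q$. Its elements are normal on $\mathbb T$, so it has no nonzero nilpotents. It contains $\mathbb C[x_1,\dots,x_n]/\operatorname{Ann}V$ and is obtained from that ring by inverting the nonzero polynomials in $x_n$.

It follows that $\operatorname{Ann}V$ is radical, that each $Z_i$ is a curve on which $x_n$ is nonconstant, and that our algebra is the product of the function fields of the $Z_i$.

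Let $X_i$ be the compact Riemann surface of $Z_i$, and put $X=\bigsqcup X_i$. Let $\mathcal M$ be the ring of meromorphic functions on $X$. Let $\xi_1,\dots,\xi_n\in\mathcal M$ be the coordinates, and write $z=\xi_n$. Let $e_i$ be the indicator function of $X_i$, and $s_i$ the degree of $z$ on $X_i$. We have obtained an injective homomorphism
$$\pi:\mathcal M\to\mathcal L(E)\otimes\mathbb C(z),\qquad \pi(\xi_j)=\Phi_j .$$

### 2.2 Eigenprojections

Choose dual bases $(b_a),(b^a)$ of $\mathcal M$ for the trace form over $\mathbb C(z)$, and put
$$\Pi(x)=\sum_a b_a(x)\,\pi(b^a)(z(x)).$$
Then $\Pi\in\mathcal L(E)\otimes\mathcal M$. For $f\in\mathcal M$ and generic $\zeta$,
$$\pi(f)(\zeta)=\sum_{z(x)=\zeta}f(x)\Pi(x).\tag{1}$$

Polynomials in $\xi$ take arbitrary values on a generic fibre of $z$. Since $\pi$ is multiplicative, the $\Pi(x)$ on such a fibre are mutually annihilating idempotents with sum $I$. They are the joint eigenprojections of $\Phi(\zeta)$, with eigenvalues $\xi(x)$.

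Nearby idempotents are similar, so $\Pi$ has constant rank on $X_i$ off its poles. This rank is nonzero because $\pi(e_i)\ne0$. It equals $k_i$, because $V_j^*$ acts on $\ker(V_n-\zeta)^*\cong E$ as $\Phi_j(\zeta)^*$. Consequently $\pi(e_i)$ has generic rank $s_ik_i$, and
$$\dim E=\sum_i s_ik_i .\tag{2}$$

Put $\Gamma=\{|z|=1\}$ and $R=\{|z|<1\}$ in $X$, with parts $\Gamma_i,R_i$ in $X_i$. At generic points of $\Gamma$, the eigenprojection $\Pi(x)$ is orthogonal. Hence $\Pi$ has no poles on $\Gamma$.

Transfer $*$ to $\mathcal M$ through $\pi$. By (1), $f^*=\bar f$ on $\Gamma$. Thus $f^*=\overline{f\circ\sigma}$ for an antiholomorphic involution $\sigma$ of each $X_i$ that fixes $\Gamma_i$ pointwise. Since $z\circ\sigma=1/\bar z$, it has no other fixed points. So $X_i$ is the double of the bordered surface $R_i$, and $R_i$ is connected because $X_i$ is. The level set $\Gamma$ is smooth, so $z$ is unramified on it.

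The values of $\xi_j$ are eigenvalues of $\Phi_j$. Hence $|\xi_j|=1$ on $\Gamma$ and $|\xi_j|\le1$ on $R$. If $\xi_j$ were constant on $X_i$, clearing denominators in a nonzero $\pi(e_i)v$ would give an eigenvector of the shift $V_j$. So $|\xi_j|<1$ on $R$, and $R_i$ is the normalization of $Z_i\cap\mathbb D^n$.

All of $X,R,\Gamma,\sigma$ depend only on $Z$.

## 3. Meromorphic orthonormal frames

In this section $X$ denotes one component, and $\mathcal M$ its function field. For $F\in\mathcal L(E,E')\otimes\mathcal M$ put $F^*(x)=F(\sigma x)^*$. We use two classical theorems.

**Witt's theorem** [Wit]. *If $f=f^*\in\mathcal M$ is nonnegative on $\Gamma$ off its poles, then $f=a^2+b^2$ with $a=a^*$ and $b=b^*$ in $\mathcal M$.* Equivalently, $f=\gamma\gamma^*$ with $\gamma=a+ib$.

**Tverberg's theorem** [Tv], in a special case. *Any list of $N^2$ points in $\mathbb R^N$ can be partitioned into $N$ parts whose convex hulls have a common point.*

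**Proposition 1.** *Let $\Pi=\Pi^*=\Pi^2\in\mathcal L(E)\otimes\mathcal M$ have rank $k\in\{1,2,\dots,\infty\}$. There is $S\in\mathcal L(\mathbb C^k,E)\otimes\mathcal M$ with $S^*S=I$ and $SS^*=\Pi$. Here $\mathbb C^\infty$ means $\ell^2$.*

*Proof for $k<\infty$.* Choose $v_1,\dots,v_k\in E$ such that the $\Pi v_j$ are independent over $\mathcal M$. For $0\ne u\in E\otimes\mathcal M$, the function $u^*u$ is nonzero and is nonnegative on $\Gamma$. We can therefore orthogonalize the $\Pi v_j$ by Gram–Schmidt over $\mathcal M$, and then normalize them by Witt's theorem. The resulting columns give $S$ with $S^*S=I$ and $\Pi S=S$. Comparing ranks on $\Gamma$ gives $SS^*=\Pi$.

*Proof for $k=\infty$.* Gram–Schmidt could now produce infinitely many poles, so we argue differently. Put $h(v,w)=\langle\Pi v,w\rangle\in\mathcal M$ for $v,w\in E$. These functions lie in a fixed finite-dimensional space and have no poles on $\Gamma$. Let $\mathcal F$ be the real span of the $h(v,v)$, and let $N=\dim\mathcal F$.

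Call a family in $E$ *good* if it is orthonormal and $h(v,w)=0$ for distinct members $v,w$. For fixed $w$, the equation $h(v,w)=0$ imposes finitely many linear conditions on $v$. So a finite good family can be extended by a vector from any prescribed infinite-dimensional subspace.

*Step 1: a convergent sequence.* Choose $x_1,\dots,x_s\in\Gamma$ so that every $x\in\Gamma$ satisfies $\|\Pi(x)-\Pi(x_a)\|\le\frac12$ for some $a$. Choose a good sequence whose terms are taken cyclically from the ranges of $\Pi(x_1),\dots,\Pi(x_s)$. Let $w_i$ be the sum of its $i$th block of $s$ terms, divided by $\sqrt s$.

Then $(w_i)$ is good, and $\frac1{2s}\le h(w_i,w_i)\le1$ on $\Gamma$. After passing to a subsequence, $h(w_i,w_i)\to f$ in $\mathcal F$, where $f>0$ on $\Gamma$.

*Step 2: exact repetitions.* We use Tverberg's theorem as in [KLV]. Cut $(w_i)$ into blocks of length $N^2$, and apply the theorem to the points $h(w,w)\in\mathcal F$ of each block. A convex combination $\sum t_a h(w_a,w_a)$ equals $h(v,v)$ for the unit vector $v=\sum\sqrt{t_a}\,w_a$. We obtain a good family $(v_{i,l})$, with $i\ge1$ and $1\le l\le N$, such that
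$$h(v_{i,l},v_{i,l})=f_i\quad\text{for all }l,\qquad f_i\to f .$$

*Step 3: an isometry into $\Pi$.* Extend $f$ to a basis $f,\varphi_1,\dots,\varphi_{N-1}$ of $\mathcal F$. Put
$$Q_l=f+\varepsilon\varphi_l\quad(l<N),\qquad Q_N=f-\varepsilon\sum_l\varphi_l .$$
For small $\varepsilon>0$ these functions are positive on $\Gamma$, so $Q_l=\gamma_l\gamma_l^*$ by Witt's theorem. They form a basis of $\mathcal F$, and their average is $f$.

The spaces $\operatorname{span}\{f_i:i\ge j\}$ decrease, so they stabilize. The limit space contains $f$. Let $t$ be its dimension. Arbitrarily far out in the sequence we can choose a basis $f_{i_1},\dots,f_{i_t}$ of this space. Taking $i_0$ much larger, we get
$$f=f_{i_0}+\sum_{a=1}^t c_af_{i_a}$$
with real $c_a$ as small as we please. With $\tau=1/(t+1)$, it follows that
$$f^2=\Big(f-\tau\sum_{a=1}^tf_{i_a}\Big)f_{i_0}+\sum_{a=1}^t\big(c_af+\tau f_{i_0}\big)f_{i_a}.$$
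Each factor in parentheses lies in $\mathcal F$ and can be made arbitrarily close to $\tau f=\frac\tau N\sum_l Q_l$. Hence
$$f^2=\sum_{a=0}^t\sum_{l=1}^N\mu_{al}\,\gamma_l\gamma_l^*f_{i_a},\qquad 0\le\mu_{al}\le1 .$$

Repeat this construction for $\nu=1,2,\dots$, using pairwise disjoint index sets $\{i_0^\nu,\dots,i_t^\nu\}$. Let $C_l:\ell^2\to E$ send the $\nu$th basis vector to $\sum_a\sqrt{\mu^\nu_{al}}\,v_{i^\nu_a,l}$. These vectors are orthogonal and have norm at most $\sqrt{t+1}$, so $C_l$ is bounded. Put
$$S_0=f^{-1}\,\Pi\sum_{l=1}^N\gamma_lC_l\in\mathcal L(\ell^2,E)\otimes\mathcal M .$$
Since the family is good, $S_0^*S_0=I$. Also $\Pi S_0=S_0$.

*Step 4: the Eilenberg swindle.* For projections with coefficients in $\mathcal M$, write $P\sim Q$ if $P=S^*S$ and $Q=SS^*$ for some $S$ in the corresponding algebraic tensor product. This is an equivalence relation. It respects finite direct sums and the amplification $P^{(\infty)}=P\otimes I_{\ell^2}$.

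Let $I$ denote the identity of $\ell^2$. Since $I\sim I_E\sim\Pi\oplus(I_E-\Pi)$, we have
$$I\sim\Pi^{(\infty)}\oplus(I_E-\Pi)^{(\infty)}\sim\Pi\oplus\Pi^{(\infty)}\oplus(I_E-\Pi)^{(\infty)}\sim\Pi\oplus I .$$
With $P=\Pi-S_0S_0^*$, Step 3 gives
$$\Pi\sim P\oplus I\sim P\oplus I\oplus I\sim\Pi\oplus I .$$
Thus $\Pi\sim I$. ∎

## 4. Proof of Theorem A

Primes denote the objects of Section 2 attached to $W$.

**(a) ⇒ (c) and (d).** Apply Proposition 1 to $\Pi$ and $\Pi'$ on each component, obtaining $S$ and $S'$. Define
$$U(\zeta)=\sum_{z(x)=\zeta}S'(x)S^*(x).$$
This is obtained by applying the trace $\mathcal M\to\mathbb C(z)$ to $S'S^*$, so $U$ is rational.

For generic $\zeta\in\mathbb T$, the term at $x$ is a partial isometry from $\operatorname{ran}\Pi(x)$ onto $\operatorname{ran}\Pi'(x)$. Hence $U$ is unitary on $\mathbb T$ and has no poles there. By (1), $U\Phi_j=\Phi_j'U$. The minimal unitary extension of $V$ is $M_\Phi$ on $L^2(\mathbb T,E)$, so (d) follows.

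Choose finite Blaschke products $b_1,b_2$ such that $b_1U$ and $b_2U^*$ have no poles in $\mathbb D$. Then (c) holds with $J=M_{b_1U}$, $J'=M_{b_2U^*}$ and $b=b_1b_2$.

**(c) ⇒ (b)** is immediate.

**(d) ⇒ (a).** A tuple and its minimal unitary extension have the same annihilator. A unitary equivalence of the extensions intertwines the operators $M_z$, so it is multiplication by a unitary-valued function. Thus $\Phi(\zeta)$ and $\Phi'(\zeta)$ are unitarily equivalent for a.e. $\zeta\in\mathbb T$. Their joint eigenspaces therefore have the same dimensions.

**(b) ⇒ (a).** An injective intertwiner $J$ from $V$ to $W$ gives $\operatorname{Ann}W\subset\operatorname{Ann}V$. By symmetry the annihilators agree. Write $J=M_F$ with $F$ bounded and analytic. Then $F\pi(e_i)=\pi'(e_i)F$.

Suppose $k_i'<k_i$, and put $\rho=s_ik_i'<\infty$. Choose polynomial vectors $u_0,\dots,u_\rho$ that satisfy $\pi(e_i)u_l=u_l$ and are independent at generic points. The vectors $Fu_l$ take values in the range of $\pi'(e_i)$, which has generic dimension $\rho$. So all minors of size $\rho+1$ of their coordinate matrix vanish, and they are dependent over the fraction field of $H^\infty(\mathbb D)$.

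Hence $\sum c_lFu_l=0$ for some $c_l\in H^\infty(\mathbb D)$, not all zero. Then $\sum c_lu_l$ is a nonzero vector in $\ker J$, a contradiction. So $k_i\le k_i'$, and symmetry gives equality. ∎

## 5. Matrix factorization with at most $kg$ zeros

In this section $X,R,\Gamma$ again refer to one component, and $X$ has genus $g$. Let $B$ be the ring of meromorphic functions on $X$ with no poles on $\overline R$.

The ring $B$ is a Dedekind domain whose maximal ideals correspond to the points of $\overline R$. It is in fact a principal ideal domain. Indeed, the degree-zero divisors supported in the open set $\sigma R$ give a subgroup of the Jacobian with nonempty interior, hence the whole Jacobian. By Abel's theorem, every divisor on $\overline R$ is therefore the restriction of a principal divisor.

Besides basic Hardy space theory, we use the following standard facts.

**(F1)** $B$ is uniformly dense in the algebra of functions continuous on $\overline R$ and holomorphic in $R$ (Runge–Mergelyan). It is also dense in $H^2(R)$.

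**(F2)** Let $\eta$ be a differential that is holomorphic and zero-free near $\overline R$. The measures on $\Gamma$ annihilating that algebra are exactly the $F\eta$ with $F\in H^1(R)$. This is the F. and M. Riesz theorem on $R$ [Re, Ro].

**(F3)** Harmonic measure $\omega$ at a point $x_0\in R$ is the restriction to $\Gamma$ of a meromorphic differential on $X$. Its poles are simple and lie at $x_0$ and $\sigma x_0$. Its zero divisor is $D+\sigma D$, where $D$ is supported in $R$ and has degree $g$.

Fix $k<\infty$ and write $H^2=H^2(R,\mathbb C^k)$. For $a\in R$, let $\chi_a$ denote any function holomorphic near $\overline R$ whose only zero on $\overline R$ is a simple zero at $a$.

**Lemma 2.** *Let $T\in H^\infty(R,M_k)$, and suppose $T^{-1}$ is essentially bounded on $\Gamma$. Suppose $q(z)H^2\subset TH^2$ for some polynomial $q\ne0$. Then $T^{-1}$ is bounded near $\Gamma$, the function $\det T$ has finitely many zeros $a_1,\dots,a_d$ in $R$ (listed with multiplicity), and*
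$$TH^2=\Theta_1\cdots\Theta_dH^2,\qquad \Theta_l=I-p_l+\chi_{a_l}p_l,\tag{3}$$
*for some rank-one orthogonal projections $p_l$ on $\mathbb C^k$. In particular $\operatorname{codim}TH^2=d$.*

Such a $q$ exists whenever $TH^2$ has finite codimension: take the minimal polynomial of $M_z$ on the quotient.

*Proof.* The space $TH^2$ is closed, and $(z-\lambda)H^2$ is dense for $|\lambda|\ge1$. So we may assume that all zeros of $q$ lie in $\mathbb D$. The matrix $q(z)T^{-1}$ has entries in $H^2(R)$ and bounded boundary values, so it is bounded. This gives the first two claims.

Choose $p_1$ with $p_1T(a_1)=0$. Then $\Theta_1^{-1}T$ is bounded and holomorphic, and its determinant has one zero fewer. After $d$ steps we reach an invertible element of $H^\infty(R,M_k)$, which proves (3). Each $\Theta_l$ is injective on $H^2$ with range of codimension one. ∎

The next proof is a determinant version of the scalar extremal method of Ahlfors [A] and Widom [Wid]. See [L] for a recent scalar treatment on bordered surfaces.

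**Proposition 3.** *Let $P,Q$ be continuous positive definite $k\times k$ matrix functions on $\Gamma$. There is $T\in H^\infty(R,M_k)$ such that $T^*QT=P$ a.e. on $\Gamma$ and $\operatorname{codim}TH^2\le kg$.*

*Proof.* Give $L^\infty(\Gamma,M_k)$ the norm $\operatorname{ess\,sup}\|Q^{1/2}FP^{-1/2}\|$. The unit ball of $H^\infty(R,M_k)$ in this norm is convex and weak-* compact. Let $T$ maximize $|\det T(x_0)|$ on this ball. The maximum is positive.

Put $\ell(F)=\operatorname{tr}\big(T(x_0)^{-1}F(x_0)\big)$. Differentiating $\log|\det|$ along the segment from $T(x_0)$ to $F(x_0)$ gives $\operatorname{Re}\ell(F)\le k$ for every $F$ in the ball. Hence $\|\ell\|\le k$.

*The dual function.* Restrict $\ell$ to the functions continuous on $\overline R$, and extend it to $C(\Gamma,M_k)$ by Hahn–Banach. The representing matrix measure differs from $T(x_0)^{-1}\omega$ by an annihilating measure.

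Choose $\chi\in B$ with divisor $D$ on $\overline R$, and apply (F2) with $\eta=\chi_{x_0}\omega/\chi$. The representing measure is then $G\omega$, where
$$\chi G\in H^1(R,M_k),\qquad G(x_0)=T(x_0)^{-1}.$$
By Cauchy's theorem, $\ell(F)=\int\operatorname{tr}(GF)\,\omega$ for every $F\in H^\infty(R,M_k)$.

On $\Gamma$ put $Y=P^{1/2}GQ^{-1/2}$ and $U=Q^{1/2}TP^{-1/2}$. Then $\|U\|\le1$. With $\|\cdot\|_1$ denoting the trace norm, the norm of the extended functional is $\int\|Y\|_1\,\omega$. Therefore
$$k=\ell(T)=\int\operatorname{tr}(YU)\,\omega\le\int\|Y\|_1\,\omega\le k .$$
So $\operatorname{tr}(YU)=\|Y\|_1$ a.e.

The function $\det(\chi G)$ lies in $H^{1/k}(R)$ and is nonzero at $x_0$. Hence $Y$ is invertible a.e. Write $Y=Y_+Y_0$ with $Y_+$ positive definite and $Y_0$ unitary. The equality $\operatorname{tr}(Y_+Y_0U)=\operatorname{tr}Y_+$ forces the contraction $Y_0U$ to equal $I$. Thus $U$ is unitary, which says that $T^*QT=P$. Moreover
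$$GT=P^{-1/2}Y_+P^{1/2}\quad\text{a.e. on }\Gamma .$$

*Counting zeros.* The function $\operatorname{tr}(GT)$ is of class $H^1$ near $\Gamma$ and has real boundary values. It extends across $\Gamma$ by reflection. Hence $\operatorname{tr}Y_+$ is bounded, so $G$ is bounded on $\Gamma$, and so $\chi G\in H^\infty(R,M_k)$.

Now $\Delta=\det(GT)$ is bounded near $\Gamma$ and real on $\Gamma$, and $\Delta(x_0)=1$. It extends by reflection to a nonzero meromorphic function on $X$. The divisor
$$\operatorname{div}\Delta+kD+k\sigma D$$
is effective and $\sigma$-invariant, and has degree $2kg$. Its part in $R$ therefore has degree at most $kg$. That part is the zero divisor of
$$\chi^k\Delta=\det(\chi G)\det T .$$
So $\det T$ has at most $kg$ zeros in $R$.

Finally, choose a polynomial $q\neq0$ with $q(z)/(\chi^k\Delta)\in B$. Since $\chi^k\Delta\, I=T\operatorname{adj}(T)\det(\chi G)$, we have $q(z)H^2\subset TH^2$. Lemma 2 completes the proof. ∎

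**Corollary 4.** *If $\mathcal E,\mathcal E'$ are flat unitary bundles of rank $k$ over $R$, there is an inner bundle map $\Psi:\mathcal E\to\mathcal E'$ such that $\Psi H^2(\mathcal E)$ has codimension at most $kg$ in $H^2(\mathcal E')$.*

*Proof.* Both bundles extend to a noncompact neighbourhood of $\overline R$, where they are holomorphically trivial. In these trivializations their metrics are matrix functions $P$ and $Q$. Apply Proposition 3. ∎

This answers Question B of [T2], with an explicit bound.

## 6. Proof of Theorem B

We return to the possibly disconnected surface $X$. Let $B=\prod B_i$ be the product of the rings of Section 5. Let $dm=dz/(2\pi iz)$, which is a positive measure on $\Gamma$. For a continuous positive definite $k_i\times k_i$ function $P$ on $\Gamma_i$, write $H^2(R_i;P)$ for $H^2(R_i,\mathbb C^{k_i})$ with squared norm $\int f^*Pf\,dm$.

We first enlarge $\mathcal H$ and shrink $\mathcal K$ to direct sums of such spaces. Each change costs at most $k\delta$ dimensions.

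### 6.1 The ring of the singular curve

Let $A_{\mathbb D}\subset\mathcal M$ be the ring generated by the $\xi_j$ and the rational functions of $z$ with no poles in $\mathbb D$. It is a localization of the coordinate ring of $Z$, and its maximal ideals are the points of $Z\cap\mathbb D^n$. Its normalization $B_{\mathbb D}$ consists of the functions in $\mathcal M$ with no poles in $R$. Thus $B_{\mathbb D}/A_{\mathbb D}$ has dimension $\delta$, and it is annihilated by a polynomial $\beta(z)$ whose zeros all lie in $\mathbb D$.

Put $A=A_{\mathbb D}\cap B$. Then
$$\xi_j\in A,\qquad \beta B\subset A,\qquad\dim B/A=\delta.\tag{4}$$
For the last equality, multiply representatives of a basis of $B_{\mathbb D}/A_{\mathbb D}$ by one polynomial in $z$, with zeros on $\mathbb T$, that removes their poles on $\Gamma$. This polynomial is a unit of $A_{\mathbb D}$, so the products still represent a basis.

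**Lemma 5.** *Let $Y$ be a $B$-module of finite complex dimension that is generated by $k$ elements. Let $Y_0\subset Y$ be an $A$-submodule.*

1. *If $BY_0=Y$, then $\dim Y/Y_0\le k\delta$.*
2. *If $Y_0$ contains no nonzero $B$-submodule, then $\dim Y_0\le k\delta$.*

*Proof.* (1) Only finitely many maximal ideals $\mathfrak m$ of $B$ satisfy $\mathfrak mY\ne Y$. For each of them, $Y/\mathfrak mY$ has dimension at most $k$. Since $B/\mathfrak m=\mathbb C$, the space $Y_0$ maps onto $Y/\mathfrak mY$. So a $k$-tuple in general position in $Y_0$ spans all these quotients. By Nakayama's lemma it generates $Y$. This gives a surjection $(B/A)^k\to Y/Y_0$.

(2) Each $B_i$ is a principal ideal domain, so $Y$ is a direct sum of modules $B/\mathfrak m^e$. Each of these is isomorphic to its linear dual. Hence the dual $Y^\vee$ is also generated by $k$ elements. The annihilator of $BY_0^\perp$ is the largest $B$-submodule of $Y_0$, which is zero. Apply (1) to $Y_0^\perp\subset Y^\vee$. ∎

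### 6.2 Two weighted Hardy spaces

By (2), $E$ is finite-dimensional. Let $\mathcal M$ act on $E\otimes\mathbb C(z)$ through $\pi$. Let $\Lambda$ be the space of rational vectors with no poles in $\overline{\mathbb D}$. It is dense in $\mathcal H$.

For $f\in B$, formula (1) shows that $\pi(f)$ has no poles on $\mathbb T$. For $f\in A_{\mathbb D}$, it has no poles in $\mathbb D$. Hence $A\Lambda\subset\Lambda$. Define the $B$-modules
$$\Lambda^+=B\Lambda,\qquad\Lambda^-=\{u:Bu\subset\Lambda\}.$$
By (4),
$$\beta\Lambda\subset\Lambda^-\subset\Lambda\subset\Lambda^+\subset\beta^{-1}\Lambda .$$

Each $e_i\Lambda^\pm$ is finitely generated and torsion-free over $B_i$, and is therefore free. Its rank is $k_i$, because $\pi(e_i)$ has rank $s_ik_i$ over $\mathbb C(z)$. Lemma 5 thus applies to $Y=\Lambda^+/\Lambda^-$ and $Y_0=\Lambda/\Lambda^-$. The closures $\mathcal H^\pm$ of $\Lambda^\pm$ in $L^2(\mathbb T,E)$ consequently satisfy
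$$\dim\mathcal H^+/\mathcal H\le k\delta,\qquad\dim\mathcal H/\mathcal H^-\le k\delta.\tag{5}$$

Fix a sign, and choose a basis $u_1,\dots,u_{k_i}$ of $e_i\Lambda^\pm$. For $x\in\Gamma_i$, let $F_i(x)$ be the matrix with columns $\Pi(x)u_l(z(x))$. It is continuous in $x$. If $f\in B_i^{k_i}$ and $u=\sum_l\pi(f_l)u_l$, then
$$\Pi(x)u(z(x))=F_i(x)f(x).$$
Since $\beta\Lambda\subset\Lambda^\pm$, the matrix $F_i(x)$ maps onto $\operatorname{ran}\Pi(x)$. So $P_i=F_i^*F_i$ is positive definite on $\Gamma_i$.

Orthogonality of the eigenprojections gives, for every $u\in\Lambda^\pm$,
$$\|u\|^2=\int_\Gamma\|\Pi(x)u(z(x))\|^2\,dm .$$
By (F1), the tuple $M_\Phi$ on $\mathcal H^\pm$ is therefore unitarily equivalent to $M_\xi$ on $\bigoplus_iH^2(R_i;P_i)$.

### 6.3 The embedding

Apply §6.2 to $\mathcal H^+$ and to $\mathcal K^-$, obtaining weights $P_i$ and $Q_i$. Let $T_i$ be given by Proposition 3 for these weights. The composition
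$$\mathcal H\subset\mathcal H^+\cong\bigoplus_iH^2(R_i;P_i)\xrightarrow{\ \oplus T_i\ }\bigoplus_iH^2(R_i;Q_i)\cong\mathcal K^-\subset\mathcal K$$
is an isometric intertwiner. By (5) and Proposition 3, its range has codimension at most $k\delta+\sum_ik_ig_i+k\delta$. ∎

## 7. Proof of Theorem C

Now $Z$ is irreducible. The upper bound is Theorem B.

For a continuous positive definite $k\times k$ function $P$ on $\Gamma$, call $T\in H^\infty(R,M_k)$ a *factor of $P$ of degree $d$* if $T^*T=P$ a.e. and $\operatorname{codim}TH^2=d<\infty$. Let $d(P)$ be the least degree of a factor.

### 7.1 The contribution of the singularities

We prove that
$$c(Z,k)\ge k\delta+d(P)\quad\text{for every }P.\tag{6}$$

Let $\mathcal K_A\supset\mathcal K_B$ be the annihilators of $A$ and $B$ in $L^2(\Gamma,m)$ for the bilinear pairing $\int fa\,dm$. By (4), $A$ is cut out of $B$ by $\delta$ independent linear conditions on jets at points of $R$. These conditions are continuous on $H^2(R)$. Hence $\dim\mathcal K_A/\mathcal K_B=\delta$.

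Choose $\theta\in\mathcal M$ such that $\theta\,dz/z$ has no zeros or poles on $\overline R$. Then $\theta$ has none on $\Gamma$, and (F2) gives $\mathcal K_B=\theta H^2(R)$.

Let $V$ be $M_\xi$ on $H^2(R;|\theta|^2P)$, and let $W$ be $M_\xi$ on $\mathcal K_A^k$. Each $\xi_j$ is unimodular on $\Gamma$ and vanishes somewhere in $R$, and $\beta\mathcal K_A\subset\mathcal K_B$. So both are tuples of shifts with curve $Z$.

By (2), $V$ has rank $k$, since $zH^2$ has codimension $k\deg z$. Multiplication by $\theta$ and by $\beta/\theta$ gives injective intertwiners between $V$ and $W$. So $W$ also has rank $k$, by Theorem A.

Let $J$ be an intertwiner from $V$ to $W$. For each $f\in B$ there is a polynomial $q\ne0$ such that $q(z)f$ is a polynomial in $\xi$. Cancelling $q(z)$ gives $J(fu)=fJu$ in $L^2$. Thus $fJu\in\mathcal K_A^k$, and in particular $\int fJu\,dm=0$, for all $f\in B$. Therefore
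$$\operatorname{ran}J\subset\mathcal K_B^k=\theta H^2 .$$

It follows that $Ju=\theta Tu$ for $u\in B^k$, where $T$ is a matrix with entries in $H^2(R)$. Suppose $J$ is isometric. The products $f_1\overline{f_2}$ with $f_1,f_2\in B$ span a dense subspace of $C(\Gamma)$, so $T^*T=P$ a.e. Hence $T$ is bounded, and $\operatorname{ran}J$ has codimension $k\delta+\operatorname{codim}TH^2$. This proves (6).

The same argument shows that every intertwiner $\mathcal K_B\otimes\ell^2\to\mathcal K_A\otimes\ell^2$ has range in $\mathcal K_B\otimes\ell^2$. When $\delta>0$, this subspace has infinite codimension. So finite codimension cannot be required in Theorem A for infinite ranks.

### 7.2 A weight with $d(P)\ge k(r-1)$

Assume $r\ge2$. Denote the boundary circles by $\Gamma^0,\dots,\Gamma^{r-1}$, positively oriented. Fix $0<\varepsilon<2\pi/(k(r-1))$.

Choose a real harmonic function $u$, constant on each circle, whose conjugate $\tilde u$ has period $\varepsilon$ along each of $\Gamma^1,\dots,\Gamma^{r-1}$. This is possible because the map from boundary constants to boundary periods has only the constant functions as kernel, by Green's formula. Its image is therefore the whole space of period vectors with sum zero.

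Let $T$ be a factor of $P=e^{2u}I$ of degree $d$. The multivalued function $S=e^{-u-i\tilde u}T$ is unitary on $\Gamma$. By Lemma 2 its inverse is bounded near $\Gamma$, so $S$ extends analytically across $\Gamma$ by reflection. The maximum principle gives $\|S\|\le1$ on $R$.

Along a boundary circle write $dS/dt=iSH$, with $H$ Hermitian. The inward normal derivative of $S^*S$ is a positive multiple of $-2H$. Since $S^*S\le I$ in $R$, we have $H\ge0$.

The eigenvalues of the analytic unitary path $S(t_0)^{-1}S(t)$ can be written $e^{i\vartheta_l(t)}$, with $\vartheta_l$ analytic and $\vartheta_l(t_0)=0$. For corresponding analytic unit eigenvectors $v_l$, we have $\vartheta_l'=\langle Hv_l,v_l\rangle\ge0$.

On $\Gamma^j$ with $j\ge1$, the path ends at $e^{-i\varepsilon}I$. Each $\vartheta_l$ therefore increases by at least $2\pi-\varepsilon$. On $\Gamma^0$ the increments are nonnegative. The periods of $\tilde u$ sum to zero, so the argument principle and Lemma 2 give
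$$2\pi d\ge k(r-1)(2\pi-\varepsilon)>2\pi\big(k(r-1)-1\big).$$
Hence $d\ge k(r-1)$.

### 7.3 A weight with $d(P)\ge kg/2$

Assume $g\ge1$, and give $H^2$ the norm of $L^2(\omega)$. Choose a basis $\eta_1,\dots,\eta_g$ of the holomorphic differentials on $X$ consisting of differentials that are real on $\Gamma$. For a $g$-tuple $C$ of Hermitian $k\times k$ matrices, put
$$P_C=I+\sum_{l=1}^gC_l\,\eta_l/\omega .$$
This is positive definite for $C$ in a neighbourhood $\mathcal U$ of $0$ in $\mathbb R^{k^2g}$. The map $C\mapsto P_C$ is affine and injective, so it has a continuous affine left inverse $\kappa:L^1(\Gamma,M_k)\to\mathbb R^{k^2g}$.

Suppose $d(P_C)\le d$ for all $C\in\mathcal U$. We show that $2kd\ge k^2g$ by counting parameters.

Fix $d+1$ distinct points of $R$. Given $C\in\mathcal U$, let $T$ be a factor of $P_C$ of degree $e\le d$. At one of the fixed points, say $y$, the matrix $T(y)$ is invertible. After multiplying $T$ on the left by a constant unitary, we may assume $T(y)>0$.

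For $f\in H^2$ and $v\in\mathbb C^k$, Cauchy's theorem gives
$$\langle Tf,Tv\rangle=\int v^*P_Cf\,\omega=v^*f(x_0).$$
Hence the columns of $T$ form an orthonormal basis of the $k$-dimensional space
$$\mathcal W=\Theta H^2\ominus\chi_{x_0}\Theta H^2,$$
where $\Theta=\Theta_1\cdots\Theta_e$ is as in (3).

For $a$ near a fixed point $a'\in R$, we may take $\chi_a=\chi_{a'}-\chi_{a'}(a)$, by Rouché's theorem. So $\Theta$ can always be taken from one of countably many smooth families in $H^\infty(R,M_k)$. Each family is parametrized by an open subset of $(R\times\mathbb{CP}^{k-1})^e$ with $e\le d$.

Multiplication by $\Theta$ is bounded below, so the orthogonal projections onto $\Theta H^2$ and $\chi_{x_0}\Theta H^2$ depend smoothly on the parameters. Hence $\mathcal W$ does too.

Consider the open set of parameters for which evaluation at $y$ maps $\mathcal W$ bijectively onto $\mathbb C^k$. On this set there is a unique matrix function $\widehat T$ whose columns are an orthonormal basis of $\mathcal W$ and which satisfies $\widehat T(y)>0$. By polar decomposition, $\widehat T$ depends smoothly on the parameters in the $H^2$ norm.

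At the parameter belonging to $T$ we have $\widehat T=T$, so $C=\kappa(\widehat T^*\widehat T)$. Thus $\mathcal U$ is covered by countably many smooth images of manifolds of real dimension at most $2kd$. These images have measure zero unless $2kd\ge k^2g$.

Taking $d=\max_{C\in\mathcal U}d(P_C)$, which is finite by Proposition 3, we find $C$ with $d(P_C)\ge kg/2$. Together with (6) and §7.2, this proves the lower bound in Theorem C.

### 7.4 Curves attaining the bound

If $R$ is planar, then $g=r-1$. When also $\delta=0$, the two bounds give $c(Z,k)=kg$. It remains to show that such curves exist. In fact every finite bordered Riemann surface $R$ arises with $\delta=0$.

By Ahlfors' theorem [A], the double $X$ of $R$ carries a meromorphic function $z$ with $R=\{|z|<1\}$ and $\Gamma=\{|z|=1\}$. Replace $z$ by a power of degree at least $2g+1$. The function $F=(1+z)/(1-z)$ has positive real part on $R$ and is imaginary on $\Gamma$. Its polar divisor $D_F$ consists of simple points of $\Gamma$.

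Choose a basis $f_1,\dots,f_{n-1}$ of the Riemann–Roch space of $D_F$ with $f_j=f_j^*$. For small $\varepsilon>0$, the function $F_j=F+i\varepsilon f_j$ is imaginary on $\Gamma$, and its principal parts are positive multiples of those of $F$. By the minimum principle, $\operatorname{Re}F_j>0$ on $R$.

The functions $\xi_j=(F_j-1)/(F_j+1)$ for $j<n$, together with $\xi_n=z$, are therefore nonconstant and inner. Since $D_F$ is very ample, $\xi$ embeds $R$ in $\mathbb D^n$ as a smooth curve. The tuple $M_\xi$ on $H^2(R)$ is algebraic, with bordered surface $R$ and $\delta=0$. ∎
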